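# On the absence of the order–disorder transition in the athermal three-dimensional random field Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gaussian random field Ising model on the cubic lattice is studied at zero temperature, under single-spin-flip dynamics, as the strength $h$ of the random fields is varied. A pair approximation due to Dotsenko predicts a hysteresis loop with critical points at $h\simeq0.622$ and $h\simeq0.722$, and leaves open whether the true transition is of first order. Here the lattice model is treated without approximation. We prove that the loop exists and never closes. On the increasing branch the magnetization is positive for every $h$, and of order $h^{-2}$ at large $h$. On the decreasing branch it stays zero at any finite sweep rate. For $h>h_0\simeq0.4942$, a range containing both predicted points, the magnetization reached by switching the fields on suddenly is real analytic. If $h$ is then raised quasi-statically by any factor smaller than $3/2$, the magnetization remains continuous and all avalanches are of at most polylogarithmic size.

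## 1. Introduction

The random field Ising model (RFIM) has many metastable states, and without thermal activation its magnetization depends on its past. We ask what happens when the control parameter is the strength of the disorder. In the units of Ref. [1] the Hamiltonian is

$$
H=-\frac16\sum_{\langle x,y\rangle}\sigma_x\sigma_y-h\sum_x\xi_x\sigma_x ,\tag{1}
$$

where $\sigma_x=\pm1$, each bond of the cubic lattice is counted once, and the $\xi_x$ are independent standard Gaussian variables.

### 1.1 Theory

In equilibrium, ferromagnetic order survives weak disorder in three dimensions [2], in fact at every temperature below the pure critical one [3].

Dotsenko [1] considered the athermal evolution in $h$, with each spin following its local field. In an approximation that retains the correlations within one pair of neighbors, he found that the magnetization vanishes at $h_c^{(+)}\simeq0.722$ when $h$ increases and reappears at $h_c^{(-)}\simeq0.622$ when $h$ decreases. He regarded the loop as evidence for a first-order transition, and suspected that the two continuous transitions were artifacts. On the complete graph, the athermal steady state has a continuous transition in the disorder strength [4,5].

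Much more is known when the disorder is fixed and a uniform field is swept [4]. That problem is solved on the Bethe lattice, where hysteresis is present at every disorder [6,7]. On $\mathbb Z^d$, Ding, Yang and Zhuang [8] located the switching field at weak disorder for $d=2,3$, and noted that there is no global avalanche at sufficiently strong disorder. We know of no rigorous treatment of the sweep in $h$.

### 1.2 Numerics

Ground-state computations indicate a continuous equilibrium transition at $h\simeq0.38$ in the present units [9]. Simulations of the field-driven model find a critical point at $h\simeq0.36$ and a nonzero uniform field [10]. Neither result concerns the protocol of Ref. [1]. No simulations are used below.

### 1.3 Experiments

In a diluted antiferromagnet the effective random field is set by the applied uniform field [11], so $h$ can be varied in a fixed sample. The state of such a sample depends strongly on its preparation [12]. It is therefore useful to know whether hysteresis in $h$ is by itself a sign of a phase transition.

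We adopt three conventions.

**(a) Dynamics.** An update aligns one spin with its local field. There is no thermal activation and no uniform field.

**(b) Branches.** The increasing branch starts with all spins up. The decreasing branch starts from $\sigma_x=\operatorname{sign}\xi_x$, the state at $h=\infty$.

**(c) Limits.** On the increasing branch all estimates are uniform in the volume and include infinitely slow sweeps. On the decreasing branch the duration of the sweep is small compared with the side of the sample.

Section 2 explains the mechanisms informally. Section 3 contains the results. Theorem 1 establishes the loop for every $h$ and shows that neither critical point exists. Theorems 2 and 3 exclude a jump of the magnetization in the predicted critical region, for a sudden switching of the fields and for a subsequent quasi-static sweep. Section 4 states what remains open. Two proofs that use standard techniques are placed in the Appendix.

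## 2. Heuristic arguments

Nothing in this section is used in the proofs.

Ref. [1] observed that two neighboring spins with weak fields may be stable both when both are up and when both are down. In the pair approximation the surrounding spins are drawn independently and are treated as if they had always had their present orientations. The initial state does not enter the resulting equation, and $m=0$ solves it. On the lattice, however, a bistable pair can keep its initial orientation throughout the sweep. Such pairs have density of order $h^{-2}$, so they should leave a magnetization of that order.

A jump of the magnetization would require large avalanches. Suppose that an up spin with $k$ down neighbors acquires one more. It is more likely to flip when $k$ is large, but it then has at most $5-k$ up neighbors left to disturb. These two effects compete. We shall see that the branching ratio is below one for every $k$ as soon as the median of $|h\xi_x|$ exceeds twice the coupling. This condition defines $h_0$.

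A sweep in $h$ has one difficulty that the field-driven problem lacks. Positive and negative fields grow together, so spins flip in both directions, and a spin may flip back. Lemma 2 shows that these returns are tightly constrained.

## 3. Zero-temperature dynamics

We work on the torus $(\mathbb Z/L\mathbb Z)^3$ with $L\ge5$, unless stated otherwise, and write $M=L^{-3}\sum_x\sigma_x$. A spin with $k$ down neighbors feels the local field $1-k/3+h\xi_x$. An update therefore makes it down exactly when $k\ge\theta_x$, where

$$
\theta_x(h)=\min\{k\in\{0,\dots,6\}:\ 3h\xi_x<k-3\},\tag{2}
$$

and $\theta_x=7$ if there is no such $k$. A spin is *stable* if an update would not change it.

Let $\Phi$ be the standard normal distribution function, and put

$$
F_k=\mathbb P(\theta_x\le k)=\Phi\Big(\frac{k-3}{3h}\Big),\qquad p_k=F_{k+1}-F_k,\qquad w=\Phi\Big(\frac1{3h}\Big)-\frac12 .\tag{3}
$$

The symmetry and unimodality of the Gaussian density give

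$$
p_0=p_5\ \le\ p_1=p_4\ \le\ p_2=p_3=w,\qquad p_0+p_1+w\le\tfrac12 .\tag{4}
$$

We use three standard facts [4,13]. They remain true when some spins are held fixed.

- Applying the same updates to two ordered configurations preserves their order.
- The dynamics commutes with the reversal of all spins and all fields.
- If every unstable spin is up, then flipping unstable spins one at a time produces only down flips. Whatever their order, this *relaxation* ends in the largest stable configuration below the initial one. The same holds with up and down exchanged.

Relaxing the all-up state gives the largest stable configuration $\sigma^*(h)$. This is the outcome of switching the fields on suddenly, and it is also the remanent state of the field-driven model. We write $m_L^*(h)=\mathbb E\,\sigma_x^*(h)$.

A *history* is a finite sequence of updates, each made at a specified positive strength, chosen independently of $\xi$.

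A *quasi-static sweep* is defined as follows. As $h$ grows, $\theta_x$ changes when $3h|\xi_x|$ passes $1$, $2$ or $3$. It falls by one if $\xi_x<0$ and rises by one if $\xi_x>0$. Almost surely these changes occur one at a time. If the spin concerned becomes unstable, it flips; we call it the *trigger*. The system then relaxes at fixed $h$. The flips of this *avalanche* all have the same direction.

For almost every $\xi$, a sufficiently fine grid of strengths, with $L^3$ passes through the lattice at each, reproduces the quasi-static sweep. By dominated convergence, bounds on averages over histories also hold for such sweeps.

### 3.1 The hysteresis loop

**Theorem 1.** *Let $h>0$.*

*(i) Start with all spins up, and apply any history whose strengths do not exceed $h$, or a quasi-static sweep up to $h$. Then, for every $x$ and $L$,*

$$
\mathbb E\,\sigma_x\ \ge\ 2^{-20}\,w^2\ >\ 0 .\tag{5}
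$$

*(ii) If the final configuration is stable at strength $h$, then $\mathbb E\,\sigma_x\le m_L^*(h)$. Moreover,*

$$
6p_0^2\ \le\ m_L^*(h)\ \le\ 6w^2(1+30w).\tag{6}
$$

*(iii) Start from $\sigma_x=\operatorname{sign}\xi_x$. Update each spin at the rings of an independent rate-one Poisson clock, while the strength follows any prescribed schedule of duration $\tau$. Then, with an absolute constant $C$,*

$$
\mathbb E\,M^2\le C(1+\tau)^3L^{-3}.\tag{7}
$$

At large $h$ both $p_0$ and $w$ behave as $1/(3\sqrt{2\pi}\,h)$. The increasing branch thus lies between two positive multiples of $h^{-2}$, and $m_L^*(h)\sim1/(3\pi h^2)$ uniformly in $L$. At the predicted critical point, (6) gives $m_L^*(0.722)>0.05$.

*Proof of (i).* Let $\sigma^+$ and $\sigma^-$ be the results of the same history started from all up and from all down. Then $\sigma^-\le\sigma^+$, and by symmetry $\mathbb E\sigma_x^-=-\mathbb E\sigma_x^+$. Hence

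$$
\mathbb E\,\sigma_x^+=\mathbb P(\sigma_x^+\ne\sigma_x^-).\tag{8}
$$

We protect a bistable pair by self-supporting blocks of the kind used in bootstrap percolation [14]. Choose coordinates with $x=(0,0,0)$, and let

$$
y=(1,0,0),\qquad P=\{0,1,2\}\times\{0,1\}^2,\qquad Q=\{-1,0,1\}\times\{-1,0\}^2 .
$$

Each block has twelve sites, and $P\cap Q=\{x,y\}$. Consider the event that

$$
0<3h\xi_x<1,\qquad -1<3h\xi_y<0,\qquad \xi>0\text{ on }P\setminus\{x,y\},\qquad \xi<0\text{ on }Q\setminus\{x,y\}.
$$

Its probability is $2^{-20}w^2$. On this event, at every strength not exceeding $h$, we have $\theta_x=4$ and $\theta_y=3$. We also have $\theta\ge4$ on $P\setminus\{y\}$ and $\theta\le3$ on $Q\setminus\{x\}$.

Every site of $P$ has at least three neighbors in $P$, and $y$ has four. So if all of $P$ is up, no update can turn any of its spins down. Likewise, every site of $Q$ has at least three neighbors in $Q$, and $x$ has four. So if all of $Q$ is down, no update can turn any of its spins up.

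Therefore $\sigma_x^+=1$ and $\sigma_x^-=-1$ on this event, and (5) follows from (8). ∎

*Proof of (ii).* The first claim holds because $\sigma^*$ is the largest stable configuration.

For (6) we hold spins fixed, as in the Bethe lattice solution [6]. For a set $U$ of sites, let $\sigma^{+,U}$ be the relaxation of the all-up state with $U$ held up. Let $\sigma^{-,U}$ be the relaxation of the all-down state with $U$ held down. Put

$$
D_U(x)=\mathbb P(\sigma_x^{+,U}\ne\sigma_x^{-,U}).
$$

Then $D_U=1$ on $U$, and $m_L^*=D_\emptyset(x)$ by (8).

For $x\notin U$, let $k^\pm$ be the number of down neighbors of $x$ in $\sigma^{\pm,U\cup\{x\}}$. These numbers do not depend on $\xi_x$, and $k^+\le k^-$. We may postpone the update of $x$ until all other spins are stable, so $\sigma_x^{\pm,U}$ is down exactly when $\theta_x\le k^\pm$. Thus $D_U(x)=\mathbb E[F_{k^-}-F_{k^+}]$, and (4) gives

$$
p_0\sum_{y\sim x}D_{U\cup\{x\}}(y)\ \le\ D_U(x)\ \le\ w\sum_{y\sim x}D_{U\cup\{x\}}(y).\tag{9}
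$$

In particular $D_U\le6w$ outside $U$. Apply (9) to a neighbor $y$ of $x$ with $U=\{x\}$. The term belonging to $x$ equals one, so

$$
p_0\le D_{\{x\}}(y)\le w(1+30w).
$$

Inserting this into (9) with $U=\emptyset$ gives (6). ∎

Part (iii) is proved in Appendix A.

### 3.2 Branching of the avalanches

Define $h_0$ by $w(h_0)=1/4$, that is,

$$
h_0=\frac1{3\,\Phi^{-1}(3/4)}=0.4942\ldots\tag{10}
$$

For $h>h_0$ we have $w<1/4$. From (4) we obtain the following bounds. In the first column we use $p_0\le1/6$.

| $k$ | $0$ | $1$ | $2$ | $3$ | $4$ |
|---|---|---|---|---|---|
| $1-F_k$ | $\frac12+w+p_1+p_0$ | $\frac12+w+p_1$ | $\frac12+w$ | $\frac12$ | $\frac12-w$ |
| bound on $\frac{(5-k)p_k}{1-F_k}$ | $\frac56$ | $\frac{8w}{1+4w}$ | $\frac{6w}{1+2w}$ | $4w$ | $\frac{2w}{1-2w}$ |

Let $\kappa(h)$ be the largest of the five bounds. It is continuous and nonincreasing, and

$$
\kappa(h)<1\qquad\text{for }h>h_0 .\tag{11}
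$$

We shall study two processes.

- **Process A.** In a finite cube, relax the all-up state with the exterior held up. Then turn the exterior down and relax again.
- **Process B.** On the torus, relax the all-up state at a strength $h_1$. Then raise $h$ quasi-statically.

Every downward relaxation is carried out by means of *signals*. A spin that turns down sends one signal to each of its up neighbors. Signals are delivered one at a time, in order of emission, with ties broken by a fixed ordering of the bonds.

The *counter* of an up spin is its number of down neighbors minus the number of signals still in transit to it. The spin flips as soon as its counter reaches its threshold. A signal that arrives at a down spin has no effect. Since the order of flips is immaterial, this procedure gives the correct relaxed state. Upward relaxations are carried out one flip at a time, in a fixed order.

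Call a spin *fresh* if it has not yet flipped. After the initial relaxation, we assign a *generation* to each signal:

- Signals sent by the exterior or by a trigger have generation $0$.
- A fresh spin flipped by a signal of generation $n$ sends signals of generation $n+1$.
- Any other spin flipped by a signal of generation $n$ sends signals of generation $n$.

Fix an interval $I$ of strengths, which in Process A is a single point. Let $G_n$ be the number of signals of generation $n$ delivered to fresh spins while $h\in I$. Let $E_n$ be the number of signals sent by the spins that these signals flip.

**Lemma 1.** *In either process, if $\inf I>h_0$, then $\mathbb E\,E_n\le\kappa(\inf I)\,\mathbb E\,G_n$.*

*Proof.* Fix a site $x$ and all fields other than $\xi_x$. Run the process with $x$ held up. This auxiliary process does not depend on $\xi_x$, and it coincides with the true process until $x$ first flips.

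Consider a signal of generation $n$ that reaches $x$ in the auxiliary process at a strength $u\in I$ and raises the counter from $k$ to $k+1$. Let $c$ be the supremum of $(k'-3)/(3u')$ over all earlier values $(k',u')$ of the counter of $x$ and the strength. The pair $(k,u)$ is among these, so

$$
c\ge\frac{k-3}{3u}.
$$

Up to a null set, the true process delivers this signal to a fresh $x$ exactly when $\xi_x>c$. The signal flips $x$ exactly when, in addition, $\xi_x<(k-2)/(3u)$. The conditional probability of the flip, given such a delivery, is therefore at most

$$
1-\frac{\mathbb P\big(\xi_x>(k-2)/(3u)\big)}{\mathbb P\big(\xi_x>(k-3)/(3u)\big)}=\frac{p_k}{1-F_k},
$$

with $p_k$ and $F_k$ evaluated at $u$. If $x$ flips, it has at least $k+1$ down neighbors and sends at most $5-k$ signals. By the table, the expected number of signals sent is at most $\kappa(u)$ times the probability of the delivery.

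Sum over the signals of the auxiliary process, average over the other fields, and sum over $x$. ∎

The replacement of random thresholds by conditional flip probabilities is familiar from cascade models [15], and avalanches on regular random graphs have been described as branching processes [16]. Lemma 1 needs no tree structure, because its bound holds for every value of the counter and every past.

### 3.3 Sudden switching of the fields

Let $\Lambda_r=\{x\in\mathbb Z^3:|x|_\infty\le r\}$. Let $\sigma^{r,\uparrow}$ and $\sigma^{r,\downarrow}$ be the relaxations of the all-up state in $\Lambda_r$, with the exterior held up and down respectively. The configurations $\sigma^{r,\uparrow}$ decrease, as $r\to\infty$, to the largest stable configuration $\sigma^*$ on $\mathbb Z^3$. Put $m^*(h)=\mathbb E\,\sigma_0^*$.

**Theorem 2.** *For $h>h_0$,*

$$
\mathbb P\big(\sigma_0^{r,\uparrow}\ne\sigma_0^{r,\downarrow}\big)\le6(2r+1)^2\kappa(h)^r .\tag{12}
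$$

*The covariances of $\sigma^*$ decay exponentially, and $m_L^*(h)\to m^*(h)$ as $L\to\infty$. The function $m^*$ is positive and real analytic on $(h_0,\infty)$.*

*Proof.* Run Process A in $\Lambda_r$. Its two stages end in $\sigma^{r,\uparrow}$ and $\sigma^{r,\downarrow}$. No spin flips up, so every up spin is fresh and $G_{n+1}\le E_n$. The exterior sends at most $6(2r+1)^2$ signals. Lemma 1 gives

$$
\mathbb E\,G_n\le6(2r+1)^2\kappa^n .
$$

Each generation advances by one lattice step. If the origin flips in the second stage, it does so on a signal of generation at least $r$, and then $G_r\ge1$. This proves (12).

On $\Lambda_r$, the configuration $\sigma^*$ lies between $\sigma^{r,\downarrow}$ and $\sigma^{r,\uparrow}$. This is true both on $\mathbb Z^3$ and on any torus with $L\ge2r+3$. So, outside an event of probability at most the right side of (12), $\sigma_0^*$ equals a function of the fields in $\Lambda_r$. The convergence of $m_L^*$ and the decay of the covariances follow.

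Positivity follows from (6). Analyticity is deduced from (12) in Appendix B. ∎

### 3.4 Quasi-static increase of the fields

We now consider Process B on an interval $[h_1,h_2]$ with

$$
h_0<h_1<h_2<\tfrac32h_1 .\tag{13}
$$

For example, $[0.5,\,0.74]$ is admissible. It contains $h_c^{(-)}$, $h_c^{(+)}$, and the single-site mean-field value $0.696$ of Ref. [1].

**Theorem 3.** *Assume (13). There is a constant $C$, depending only on $h_1$, with the following properties.*

*(i) For every $L$ and every interval $I\subset(h_1,h_2]$ of length $\delta\le1/2$, the expected number of flips made while $h\in I$ is at most $CL^3\delta\ln(1/\delta)$. In particular,*

$$
\mathbb E\sup_{u,u'\in I}|M(u)-M(u')|\le2C\,\delta\ln(1/\delta).\tag{14}
$$

*(ii) With probability tending to one as $L\to\infty$, every avalanche of the sweep has diameter at most $C\ln^2L$.*

Every thermodynamic limit of the magnetization curve is therefore continuous on this interval. By Theorem 1 it is also strictly positive.

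The successive strengths at which a given threshold changes are in the ratios $2$ and $3/2$. Under (13), each threshold thus changes at most once during the sweep. This has a deterministic consequence. In the next lemma, the flips of the initial relaxation are included in the sequence of flips.

**Lemma 2.** *Whenever a spin $x$ flips up:*

*(a) its threshold has risen since its last down flip;*

*(b) none of its down neighbors made its last down flip later than $x$ did.*

*Proof.* We use induction over the up flips. Consider an up flip of $x$, and let $\theta$ be its threshold at its last down flip. At that moment at least $\theta$ of its neighbors were down.

None of these neighbors has flipped up since. Indeed, at the first such up flip, $x$ would have been a down neighbor with a later down flip, contradicting (b) for that earlier event.

So $x$ now has at least $\theta+j$ down neighbors, where $j$ counts the down neighbors whose last down flip came after that of $x$. Since $x$ flips up, its present threshold exceeds $\theta+j$. But the threshold has changed at most once, so it is at most $\theta+1$. Hence it equals $\theta+1$ and $j=0$. ∎

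By (a), a spin flips up at most once, and so it flips at most three times in all. A spin that has flipped up has a positive field and a threshold of at least $5$. It cannot trigger a downward avalanche. If a signal turns it down again, it has at least five down neighbors and sends at most one signal.

*Proof of Theorem 3.* Constants below depend only on $h_1$.

**Step 1: first flips.** Let $T$ be the number of threshold changes in $I$. The absolute value of the derivative of $\Phi(j/(3h))$ with respect to $h$ is at most $1/(4h)$, because $z\Phi'(z)<1/4$ for all $z$. Summing over $j=1,2,3$ and both signs of the field,

$$
\mathbb E\,T\le\frac{3\delta}{2h_1}L^3\le4\delta L^3 .
$$

A trigger sends at most six signals. A spin that is not fresh passes on at most one signal for the one that flips it. Therefore $G_0\le6T$ and $G_{n+1}\le E_n$. With $\kappa=\kappa(h_1)$, Lemma 1 yields

$$
\mathbb E\,G_n\le6\kappa^n\,\mathbb E\,T .\tag{15}
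$$

Call a flip *primary* if it is the flip of a trigger or the first flip of a spin. Let $A_v$ be the event that $v$ makes a primary flip while $h\in I$. There are at most $T+\sum_nG_n$ such flips.

The event $A_v$ is determined by the sequence of stable configurations, so its probability is the same for all $v$. Hence

$$
\mathbb P(A_v)\le4\Big(1+\frac6{1-\kappa}\Big)\delta .\tag{16}
$$

**Step 2: the remaining flips.** Let $S$ be the set of sites whose threshold rises to $5$ or to $6$ during the sweep. Every flip that is not primary occurs in $S$. To see this, note that by Lemma 2 the threshold of such a spin has risen. If it has risen to $7$, the spin can flip up only as a trigger, and it never flips down again.

Put $a=1/(3h_1)$. By (13), a site $x\in S$ satisfies

$$
\xi_x\in(2a/3,\,a]\cup(4a/3,\,2a].
$$

The Gaussian density decreases on the positive axis. With $w$ and $p_1$ evaluated at $h_1$, this gives $\mathbb P(x\in S)\le w/3+2p_1/3$.

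The function $p_1=\Phi(2a)-\Phi(a)$ is largest at $a^2=\frac23\ln2$, where it equals $0.161\ldots<1/6$. Since also $w<1/4$,

$$
\mathbb P(x\in S)\le\frac1{12}+\frac19=\frac7{36}<\frac15 .\tag{17}
$$

Membership in $S$ is independent between sites. Let $K_v$ be the size of the connected component of $v$ in $S\cup\{v\}$. It is dominated by the total size of a branching process in which the root has at most six children and every other individual has a $\mathrm{Binomial}(5,7/36)$ number of children. This process is subcritical. There are therefore absolute constants $\lambda>0$ and $C_1\ge e$ such that

$$
\mathbb E\,e^{\lambda K_v}\le C_1 .\tag{18}
$$

**Step 3: proof of (i).** Each flip other than that of a trigger is provoked by a flip of a neighbor in the same avalanche. Following these links backward, we reach a primary flip through sites of $S$. Since each site flips at most three times, the number of flips in $I$ is at most

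$$
3\sum_vK_v\mathbf 1_{A_v}.
$$

Jensen's inequality, applied conditionally on $A_v$, and (18) give

$$
\mathbb E\big[K_v\mathbf 1_{A_v}\big]\le\frac{\mathbb P(A_v)}\lambda\,\ln\frac{C_1}{\mathbb P(A_v)} .
$$

The right side increases with $\mathbb P(A_v)$. Together with (16), this proves (i).

**Step 4: proof of (ii).** Apply (15) to the whole sweep, for which $T\le L^3$. For a large enough constant $C_2$, with probability tending to one, no signal of generation above $C_2\ln L$ reaches a fresh spin. By (18) and a union bound, we may also assume that $K_v\le C_2\ln L$ for all $v$.

An upward avalanche lies in the component of its trigger $v$ in $S\cup\{v\}$. In a downward avalanche, each flip is joined to the trigger by a chain containing at most $C_2\ln L+2$ primary flips. The stretches between them lie in $S$, and each has length at most $C_2\ln L$. This proves (ii). ∎

## 4. Discussion

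The history dependence found in Ref. [1] is a property of the cubic lattice itself, and it extends to every disorder strength. The two critical points do not survive. Nor are they replaced by a first-order transition to zero magnetization: by (5), the increasing branch never reaches zero, however slowly $h$ is raised.

Theorems 2 and 3 give more in the region where the critical points were predicted. There, the remanent magnetization is analytic, and a quasi-static sweep started from the remanent state shows neither a jump nor a large avalanche. Hysteresis in $h$ therefore does not by itself indicate a first-order transition. These results concern the athermal dynamics and do not decide the order of the equilibrium transition.

Three restrictions remain.

First, continuity is not proved for $h\le h_0$. The ratios with $k=2$ and $k=3$ in Section 3.2 are then at least one. An extension would have to use the rarity of up spins with several down neighbors.

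Second, Theorem 3 starts from a suddenly prepared state and covers a factor smaller than $3/2$ in $h$. On a longer sweep a threshold can rise twice, and Lemma 2 can fail. For a quasi-static sweep from $h=0$, we have proved that the magnetization is positive and of order $h^{-2}$ at large $h$. We have not excluded a jump between two positive values.

Third, (7) gives a vanishing magnetization for sweeps of duration $\tau=o(L)$. This includes every finite rate in the thermodynamic limit. It does not cover a decreasing sweep that is made infinitely slow before the volume is sent to infinity.

## Appendix

### A. The decreasing branch

We prove Theorem 1(iii) by the usual bound on the speed of propagation in particle systems [17]. Symmetry gives $\mathbb E\,\sigma_x(\tau)=0$.

Let $B_x$ be the event that there is a nearest-neighbor walk $x=x_0,x_1,\dots,x_n$ such that the clocks at $x_0,\dots,x_{n-1}$ ring at decreasing times in $[0,\tau]$. Counting walks and rings,

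$$
\mathbb P(B_x)\le\frac{(6\tau)^n}{n!}\le2^{-n}\qquad\text{for }n\ge12e\tau .
$$

The variable $X_x=\sigma_x(\tau)\mathbf 1_{B_x^c}$ depends only on the fields and clocks within graph distance $n-1$ of $x$. Also $|\mathbb E X_x|\le\mathbb P(B_x)$.

If $x$ and $y$ are at distance at least $2n-1$, then $X_x$ and $X_y$ are independent, and so

$$
|\mathbb E\,\sigma_x(\tau)\sigma_y(\tau)|\le3\,\mathbb P(B_x).
$$

Use this with $n$ about half the distance when $n\ge12e\tau$, and use the bound $1$ otherwise. The sum over $y$ is at most $C(1+\tau)^3$, which gives (7). ∎

### B. Analyticity of the remanent magnetization

We expand in finite clusters and continue their weights to complex parameters, as is done in percolation theory [18].

Fix $h>h_0$ and tile $\mathbb Z^3$ by cubic blocks of side $\ell$. For a block $B$, let $\tilde B$ be the union of $B$ and its 26 surrounding blocks. Call $B$ *good* if the relaxations of the all-up state in $\tilde B$, with the exterior held up and held down, agree on $B$. This property depends only on the thresholds in $\tilde B$. On a good block, those thresholds determine $\sigma^*$.

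By (12) and monotonicity, a block is bad with probability at most

$$
\rho=6\ell^3(2\ell+1)^2\kappa^\ell .
$$

Choose $\ell$ so that $36\rho^{1/27}\le1/2$ for all strengths in a neighborhood of $h$.

Let $\mathcal C$ be the face-connected cluster of bad blocks containing the origin. It is empty if the block of the origin is good. There are at most $36^n$ connected sets of $n$ blocks containing a given block. Each such set contains at least $n/27$ blocks whose enlargements $\tilde B$ are disjoint. Hence

$$
\mathbb P(|\mathcal C|\ge n)\le2^{-n}.\tag{19}
$$

For a finite cluster $C$, let $W(C)$ be the union of the sets $\tilde B$ over the blocks in $C$, the blocks sharing a face with $C$, and the block of the origin. It has at most $189\ell^3\max(|C|,1)$ sites. The thresholds in $W(C)$ determine whether $\mathcal C=C$.

On the event $\mathcal C=C$, these thresholds also determine $\sigma_0^*$. This is clear if $C$ is empty. Otherwise, all sites bordering $C$ lie in good blocks, so their spins are determined. Relax the all-up state inside $C$ with the outside spins held at their values in $\sigma^*$. The result lies above $\sigma^*$, because $\sigma^*$ is stable. Combined with $\sigma^*$ outside $C$, it is a configuration in which every up spin is stable. A relaxation from the all-up state cannot turn any of those spins down, so this configuration also lies below $\sigma^*$. The two therefore coincide.

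Let $\pi_j(u)=\mathbb P(\theta_x(u)=j)$ for $j=0,\dots,7$. For real $u$ near $h$ we obtain

$$
m^*(u)=\sum_{C}\ \sum_{\theta:\ \mathcal C=C}\sigma_0^*(\theta)\prod_{x\in W(C)}\pi_{\theta_x}(u),\tag{20}
$$

where the inner sum runs over assignments of thresholds to $W(C)$.

Each $\pi_j$ is analytic near $h$ and positive at $h$. Choose $\varepsilon>0$ with $(1+\varepsilon)^{189\ell^3}<2$. In a small complex disc around $h$ we have $|\pi_j(u)|\le(1+\varepsilon)\pi_j(h)$ for all $j$.

By (19), the terms of (20) with $|C|=n\ge1$ then have total absolute value at most $(1+\varepsilon)^{189\ell^3n}\,2^{-n}$. The series converges uniformly in the disc, so $m^*$ is analytic at $h$. ∎
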